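\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{On Strongly Connected Steiner Subgraphs\\ with Few Nonterminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Strongly Connected Steiner Subgraph} one is given a digraph, a set of terminals, and an integer $k$. The question is whether the terminals can be made mutually reachable using at most $k$ nonterminals. Such\'y [WG 2016] asked for the complexity of this problem on planar digraphs when $k$ is the only parameter.

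We show that it is fixed-parameter tractable. Our algorithm is deterministic and runs in $2^{O(k\log k)}\cdot n^{O(1)}$ time, regardless of the number of terminals. More generally, it runs in $(k+g)^{O(k)}\cdot n^{O(1)}$ time on digraphs embedded in a surface of Euler genus $g$. It confines the branching vertices of a solution to linearly ordered sets and then finds all of them at once by solving an instance of \textsc{2-Sat}.

We also show that the problem is W[1]-hard with respect to $k$ on digraphs of maximum degree six, a class on which \textsc{Directed Steiner Tree} is fixed-parameter tractable.
\end{abstract}

\section{Introduction}

A directed Steiner problem asks for a small part of a digraph that provides prescribed paths between given vertices, the \emph{terminals}. There are two basic versions. In \textsc{Directed Steiner Tree} (DST) every terminal has to be reachable from a given root. In the second version, which is our subject, every terminal has to be reachable from every other one.

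\problembox{\textsc{Strongly Connected Steiner Subgraph} (SCSS)}
{A digraph $G=(V,A)$, a set $T\subseteq V$, and an integer $k\ge0$.}
{Is there a set $S\subseteq V\setminus T$ of size at most $k$ such that $T$ is contained in one strong component of $G[T\cup S]$?}

We call such a set $S$ a \emph{solution} and write $n=|V|$. The natural parameters are the number $|T|$ of terminals and the number $k$ of nonterminals in the solution. The latter suits the situation in which a large network already exists and only a few vertices may be added to it.

In his paper on Steiner trees with multiple roots, Such\'y~\cite{Suchy} posed two questions about planar digraphs. The first concerns the multiple-root problem and has been answered by Galby et al.~\cite{GKMS}. The second asks for the complexity of SCSS with respect to $k$. We answer the second question.

\paragraph*{Known Results}

With respect to $|T|$, DST is fixed-parameter tractable (FPT) by the algorithm of Dreyfus and Wagner~\cite{DW}. SCSS can be solved in $n^{O(|T|)}$ time~\cite{FR}, but it is W[1]-hard even with respect to $|T|+k$~\cite{GNS}. On planar digraphs it can be solved in $2^{O(|T|\log|T|)}n^{O(\sqrt{|T|})}$ time and remains W[1]-hard with respect to $|T|$~\cite{CFHM}. The solutions in that reduction grow with $n$, so it says nothing about $k$. Hardness with respect to $|T|+k$ does hold if only the solution, and not the input, is required to be planar~\cite{CF}. The complexity with respect to $|T|$ is now classified for general demand patterns, both in general~\cite{FM} and in planar digraphs~\cite{GKMS}. For recent work on SCSS under other parameters see~\cite{JKNW}.

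With respect to $k$, both problems are W[2]-hard on general digraphs (see~\cite{GNS}). Jones et al.~\cite{JLRSS} proved that DST is FPT on every class that excludes a topological minor, in particular on planar digraphs and on digraphs of bounded degree. One can use sparsity to reduce the number of relevant terminals and then apply the Dreyfus--Wagner algorithm. The first step also works for SCSS, but the second has no counterpart, because planar SCSS is W[1]-hard with respect to $|T|$.

The closest positive result for SCSS is due to Klinkby, Misra, and Saurabh~\cite{KMS}. They proved that making a digraph strongly connected by adding $k$ arcs from a given list is FPT. This corresponds to SCSS in which each nonterminal has one in-neighbor and one out-neighbor, both terminals. Bessy et al.~\cite{BGRT} gave an FPT algorithm for adding $k$ arcs to a plane oriented graph so that it becomes strongly connected and stays plane and oriented. In both problems the added objects are single arcs, whereas in SCSS they can form arbitrary branching subgraphs.

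\paragraph*{Our Contribution}

We first show that this difference matters even in very sparse digraphs. SCSS is W[1]-hard with respect to $k$ on digraphs of maximum degree six (Theorem~\ref{thm:hard}). Hence the theorem of Jones et al.\ does not carry over to SCSS unless $\mathrm{FPT}=\mathrm{W}[1]$.

Our main result is that SCSS is FPT with respect to $k$ on planar digraphs. In fact it can be solved in $(k+g)^{O(k)}\cdot n^{O(1)}$ time on digraphs embedded in a surface of Euler genus $g$ (Theorem~\ref{thm:main}). The algorithm also gives a parameterized approximation scheme for the vertex-weighted version (Corollary~\ref{cor:weights}).

After some branching, the terminals induce an acyclic digraph with $O(k)$ sources and sinks. By Euler's formula, all but a few of its faces are bounded by just two directed paths. We show that the connections provided by a solution never need to branch inside such a face. The remaining faces are bounded by few directed paths in total. After further branching, every piece of the solution that needs to branch is a \emph{rung} between two of these paths.

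There may still be many candidates for each vertex of a rung, and we do not bound the treewidth of the constraints among them. We use order instead. The candidates for one vertex can be ordered from left to right so that the arcs between two sets of candidates do not cross. Moreover, a connection between two directed paths of terminals only becomes easier if it may start earlier or end later. Both kinds of constraints can be written as clauses with two literals.

Several ingredients are known. The bound on the number of sources uses the domination argument of~\cite{AG,JLRSS}. The angle count is classical in upward planarity~\cite{BDLM}, and a similar classification of faces appears in~\cite{BGRT}. Our orders are a form of the left-to-right order of planar $st$-graphs. The final step solves a special case of majority-closed constraints~\cite{JCC}. Ordered variables of this kind were used for directed cut problems by Hatzel et al.~\cite{HJLMPSS}.

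\paragraph*{Organization of the paper}
Section~\ref{sec:hard} contains the hardness result and Section~\ref{sec:surf} the algorithm. Section~\ref{sec:concl} lists open problems.

\section{Digraphs of Bounded Degree}\label{sec:hard}

\begin{theorem}\label{thm:hard}
SCSS is W[1]-hard with respect to $k$ even on digraphs in which every vertex is incident with at most six arcs.
\end{theorem}

We reduce from the following problem, parameterized by $p$.

\problembox{\textsc{Subcubic Binary CSP}}
{A connected graph $H$ of maximum degree at most three on $\{1,\dots,p\}$, where $p\ge2$, disjoint sets $V_1,\dots,V_p$, and for each edge $ij$ of $H$ a set of allowed pairs in $V_i\times V_j$.}
{Are there $u_1\in V_1,\dots,u_p\in V_p$ such that the pair $u_i,u_j$ is allowed for every edge $ij$?}

This problem is W[1]-hard by a reduction from \textsc{Multicolored Clique}~\cite{Pietrzak}. Replace each color class by a path of copies joined by equality constraints, and let each copy check adjacency with one other class.

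Create a nonterminal $x_u$ for every $u\in\bigcup_iV_i$. For each edge $ij$ of $H$ create two gadgets, one for $e=(i,j)$ and one for $e=(j,i)$. The gadget for $e=(i,j)$ has terminals $\sigma_e,\tau_e,\alpha_{e,u},\beta_{e,v}$ and nonterminals $a_{e,u},b_{e,v}$, where $u\in V_i$ and $v\in V_j$. For all such $u$ and $v$ add the arcs
\begin{itemize}
\item $\sigma_e\to\alpha_{e,u}\to\tau_e$ and $\sigma_e\to\beta_{e,v}\to\tau_e$,
\item $\tau_e\to a_{e,u}\to\alpha_{e,u}$ and $\beta_{e,v}\to b_{e,v}\to\sigma_e$,
\item $x_u\to a_{e,u}$ and $b_{e,v}\to x_v$, and
\item $\alpha_{e,u}\to\beta_{e,v}$ if the pair $u,v$ is allowed.
\end{itemize}
Let $k=p+4|E(H)|$, so that $k\le7p$.

Suppose that $u_1,\dots,u_p$ satisfy the constraints. Select all $x_{u_i}$, and for each $e=(i,j)$ select $a_{e,u_i}$ and $b_{e,u_j}$. The gadget for $e$ then contains the path
\[\tau_e\to a_{e,u_i}\to\alpha_{e,u_i}\to\beta_{e,u_j}\to b_{e,u_j}\to\sigma_e,\]
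so its terminals and its selected vertices lie in one strong component. The gadget is entered from $x_{u_i}$ and leads to $x_{u_j}$. Since $H$ is connected and each of its edges is used in both directions, we have a solution of size $k$.

Conversely, let $S$ be a solution and let $e=(i,j)$. Consider a path in $G[T\cup S]$ from a terminal of another gadget to $\sigma_e$. It enters the gadget by an arc $x_u\to a_{e,u}$ and reaches $\sigma_e$ from some $b_{e,v}$. Hence the budget is tight: $S$ contains exactly one vertex $x_{u_i}$ for each $i$, and exactly one $a$-vertex and one $b$-vertex of each gadget. The $a$-vertex of our gadget is thus $a_{e,u_i}$. Since the gadget must also be left, its $b$-vertex is $b_{e,u_j}$.

Now trace the path backward from $\sigma_e$. As $\sigma_e$ does not repeat, the preceding vertices are $b_{e,u_j}$, $\beta_{e,u_j}$, some $\alpha_{e,u}$, and $a_{e,u}$. Therefore $u=u_i$ and the pair $u_i,u_j$ is allowed.

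Every nonterminal is incident with at most six arcs. Finally, replace each terminal by a directed cycle of terminals with one vertex for each incident arc. This does not change the solutions and gives all terminals degree three. Theorem~\ref{thm:hard} follows.

\section{Digraphs on Surfaces}\label{sec:surf}

\begin{theorem}\label{thm:main}
Given an embedding of $G$ in a surface of Euler genus $g$, SCSS can be solved deterministically in $(k+g)^{O(k)}\cdot n^{O(1)}$ time. In particular, it can be solved in $2^{O(k\log k)}\cdot n^{O(1)}$ time on planar digraphs.
\end{theorem}

For fixed $g$ an embedding can be found in linear time~\cite{Mohar}. Subsections~\ref{sec:few} and~\ref{sec:faces} find a small set of nonterminals to branch on. Subsection~\ref{sec:sketch} describes the solutions that avoid this set, and Subsections~\ref{sec:order} and~\ref{sec:algo} show how to find them.

The words \emph{connected}, \emph{component}, \emph{adjacent}, and \emph{distance} refer to the underlying undirected graph, unless we speak of strong connectivity. Opposite arcs are drawn as parallel edges. A solution $S$ is \emph{minimal} if no proper subset of it is a solution. In that case $G[T\cup S]$ is strongly connected.

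\subsection{Few Sources and Sinks}\label{sec:few}

We begin with some simplifications. Contract each strong component of $G[T]$ to a single terminal, and delete loops and duplicate arcs. Now $D=G[T]$ is acyclic. If $|T|\le1$, we accept. Otherwise, if $k=0$, we reject.

Next, delete all nonterminals at distance more than $k$ from $T$, as they belong to no minimal solution. Every component of $G$ now contains a terminal, so we reject if $G$ is disconnected. Finally, we make the embedding \emph{cellular}, that is, we make every face an open disk, by capping each facial walk with a disk. None of these steps increases the Euler genus. We call the resulting instance \emph{reduced}.

To \emph{branch on} a nonterminal $v$ means to solve recursively the instance with terminal set $T\cup\{v\}$ and budget $k-1$. A solution of that instance together with $v$ solves the original one. Conversely, if a minimal solution contains $v$, then the new instance is a yes-instance.

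\begin{lemma}\label{lem:sources}
If the instance is reduced and $D$ has at least $4k$ sources or at least $4k$ sinks, then we can find in polynomial time a set of at most $4k+g$ nonterminals that meets every solution.
\end{lemma}

\begin{proof}
By symmetry, let $D$ have $N\ge4k$ sources. Each of them has an in-neighbor in every solution. Hence every solution meets the set $Y$ of nonterminals that have arcs to at least $N/k$ sources. These arcs form a simple bipartite graph embedded in the surface, so Euler's formula gives $|Y|\cdot N/k\le2(|Y|+N)+2g$. Since $N/k-2\ge N/(2k)$, we get $|Y|\le4k+4kg/N\le4k+g$.
\end{proof}

Until Subsection~\ref{sec:algo} we assume that the instance is reduced and that $D$ has fewer than $4k$ sources and fewer than $4k$ sinks. Let $Q$ be the set of all sources and sinks of $D$, so that $2\le|Q|<8k$. Every terminal lies on a directed path of $D$ from a source to a sink. It therefore suffices to make the vertices of $Q$ mutually reachable.

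\subsection{Regular and Special Faces}\label{sec:faces}

The faces of $D$ need not be disks, so we first add a few short paths to $D$. Let $B$ be a breadth-first search forest of $G$ rooted at $T$. Its depth is at most $k$. Together with a spanning forest of $D$ it forms a spanning forest of $G$ with fewer than $4k$ components. Extend this forest to a spanning tree.

By the tree-cotree decomposition~\cite{Eppstein}, we can add at most $g$ further edges to the tree so that the resulting graph has a single face, which is a disk. Let $E_0$ be the set of all edges added in these two steps. Then $|E_0|\le4k+g$.

Let $F$ consist of $D$, the edges of $E_0$, and the paths in $B$ from the ends of these edges to $T$. The graph $F$ arises from the one-face graph by deleting pendant trees and adding the remaining arcs of $D$. Hence it is connected and all its faces are disks. The set $Z_0=V(F)\setminus T$ has at most $2k(4k+g)$ vertices. At most $|Z_0|+|E_0|$ edges of $F$ are not in $D$, and each of them has an end in $Z_0$.

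Extend a topological order of $D$ by appending $Z_0$, and orient $F$ according to this order. Thus $F$ is acyclic and contains $D$ with its original orientation. We use this orientation of the other edges only for counting.

A \emph{corner} is an occurrence of a vertex on a facial walk of $F$. It is a \emph{switch} if its two edges both enter or both leave the vertex. Let $b(f)$ be the number of switches of a face $f$. This number is even, and it is positive because $F$ is acyclic. We call $f$ \emph{regular} if $b(f)=2$ and all its corners are terminals. Otherwise $f$ is \emph{special}.

In each special face, remove the corners at vertices of $Z_0$ and cut the cyclic sequence of corners just after every switch. We call the resulting runs of consecutive corners the \emph{sides} of the face. Each side is a directed path of $D$, possibly with a single vertex. Each terminal corner of a special face belongs to exactly one side. We view a face as a closed disk whose boundary is its facial walk, so its sides are disjoint segments of the boundary. An arc between a terminal and a nonterminal inside the face is \emph{attached} at a definite corner, and thus to a definite side.

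\begin{lemma}\label{lem:sides}
The total number $m$ of sides is $O(k(k+g))$.
\end{lemma}

\begin{proof}
There are $2|E(F)|$ corners. At every vertex the number of corners that are not switches is even, and it is positive unless the vertex is a source or a sink of $F$. There are at most $|Q|+|Z_0|$ sources and sinks of $F$. If $\Phi$ is the number of faces, Euler's formula gives
\begin{align*}
\sum_f\bigl(b(f)-2\bigr)&\le2|E(F)|-2\bigl(|V(F)|-|Q|-|Z_0|\bigr)-2\Phi\\
&\le2\bigl(|Q|+|Z_0|+g\bigr).
\end{align*}
If $b(f)\ge4$, then $b(f)\le2(b(f)-2)$. So the faces with at least four switches have $O(k(k+g))$ switches in total. Every other special face has two switches and a corner in $Z_0$, and there are at most $2(|Z_0|+|E_0|)$ corners in $Z_0$. Finally, $m$ is at most the number of switches of special faces plus the number of corners in $Z_0$.
\end{proof}

\begin{definition}
Let $K$ be a connected set of nonterminals disjoint from $Z_0$, so that $K$ lies inside one face of $F$.
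\begin{itemize}
\item $K$ is \emph{plain} if $D$ has a source $\sigma$ and a sink $\tau$ such that every terminal adjacent to $K$ lies on a directed $\sigma$--$\tau$ path of $D$.
\item $K$ is a \emph{rung} if its face is special and $K$ is attached to exactly two sides.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:Z}
We can compute in polynomial time a set $Z\supseteq Z_0$ of $O(k^2(k+g))$ nonterminals with the following property. If $S$ is a minimal solution disjoint from $Z$, then every component of $G[S]$ is plain or a rung.
\end{lemma}

\begin{proof}
A \emph{tripod} is a connected set of at most $k$ nonterminals that lies inside a special face and is attached to at least three of its sides. A smallest connected set attached to three given sides is a union of three shortest paths from one vertex. Hence we can greedily construct a maximal family of disjoint tripods in polynomial time.

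Suppose that a face with $m'$ sides contains $p\ge1$ tripods of the family. Contracting these tripods and the sides gives a simple planar bipartite graph. Thus $3p\le2(p+m')$, that is, $p\le2m'$. Let $Z$ be the union of $Z_0$ and all tripods of the family. Then $|Z|\le|Z_0|+2mk$.

Let $K$ be a component of $G[S]$. It is adjacent to at least one terminal. If it lies in a regular face, then the boundary of this face consists of two directed paths of $D$ with common ends. Extending them back to a source and forward to a sink shows that $K$ is plain. The same holds if $K$ lies in a special face and is attached to only one side. By the maximality of the family, $K$ is not attached to three sides. In the remaining case it is a rung.
\end{proof}

\subsection{Sketches of Solutions}\label{sec:sketch}

We now describe a solution by a small amount of data that does not name any of its vertices. For terminals $y$ and $z$, let $d(y,z)$ be the minimum number of nonterminals on a directed $y$--$z$ path in $G$.

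\begin{definition}
A \emph{sketch} consists of the following.
\begin{enumerate}[(S1)]
\item A set $W$ of new nodes, partitioned into sequences called \emph{groups}. Each group is assigned an ordered pair of distinct sides of one special face.
\item A strongly connected digraph $J$ on $Q\cup W$ with at most $2|Q\cup W|$ arcs. Each arc is declared \emph{short} or \emph{long}. The two ends of a short arc belong to the same group.
\item For each long arc $e=(a,b)$, an integer $\ell_e\ge0$ and two directed paths $P_e^-$ and $P_e^+$ of $D$. If $a\in Q$, then $P_e^-$ is the one-vertex path $a$. Otherwise it is one of the two sides of the group of $a$. The path $P_e^+$ is related to $b$ in the same way.
\end{enumerate}
We require that $|W|+\sum_e\ell_e\le k$.
\end{definition}

Since $|Q\cup W|<9k$, Lemma~\ref{lem:sides} shows that there are $(k+g)^{O(k)}$ sketches, up to renaming the nodes of $W$.

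\begin{definition}
A \emph{realization} of a sketch assigns to each $w\in W$ a nonterminal $x_w$ inside the face of its group, and to each long arc $e$ a position $y_e$ on $P_e^-$ and a position $z_e$ on $P_e^+$, so that the following holds.
\begin{enumerate}[(R1)]
\item For each short arc $(a,b)$ we have $(x_a,x_b)\in A$.
\item Let $e=(a,b)$ be a long arc. If $a\in W$, then an arc leaving $x_a$ is attached at the corner $y_e$. If $b\in W$, then an arc entering $x_b$ is attached at the corner $z_e$.
\item For each long arc $e$ we have $d(y_e,z_e)\le\ell_e$.
\end{enumerate}
The realization is \emph{layered} if the vertices $x_w$ are distinct and, for each group $(w_1,\dots,w_r)$ with sides $(P,P')$ and each $i$,
\begin{itemize}
\item $x_{w_i}$ is attached to $P$ or adjacent to some $x_{w_j}$ with $j<i$, and
\item $x_{w_i}$ is attached to $P'$ or adjacent to some $x_{w_j}$ with $j>i$.
\end{itemize}
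\end{definition}

One direction of the correspondence with solutions is immediate.

\begin{lemma}\label{lem:sound}
If some sketch has a realization, then the instance has a solution.
\end{lemma}

\begin{proof}
Let $S$ consist of the vertices $x_w$ and the nonterminals of one path witnessing (R3) for each long arc. Then $|S|\le|W|+\sum_e\ell_e\le k$. Every arc of $J$ corresponds to a directed walk in $G[T\cup S]$. So $Q$, and hence $T$, lies in one strong component.
\end{proof}

The other direction is the main structural step. It shows that the plain components, however complicated, can be accounted for by the numbers $\ell_e$ alone.

\begin{lemma}\label{lem:complete}
If there is a minimal solution disjoint from $Z$, then some sketch has a layered realization.
\end{lemma}

\begin{proof}
Let $S$ be such a solution. Let $W$ be the union of those components of $G[S]$ that are rungs, and put $x_w=w$ for $w\in W$. By Lemma~\ref{lem:Z}, all other components are plain.

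\emph{Groups.} Let $K$ be a rung of $S$ with sides $P$ and $P'$. Add to the underlying graph of $G[K]$ a vertex $s$ joined to the vertices attached to $P$, a vertex $t$ joined to those attached to $P'$, and the edge $st$. We claim that this graph is 2-connected.

Deleting $s$ or $t$ leaves it connected. If $v\in K$ were a cut vertex, then some component of $G[K]-v$ would be adjacent to no terminal. No path between terminals in $G[T\cup S]$ could enter that component, contradicting the minimality of $S$. This proves the claim.

A 2-connected graph with an edge $st$ has an \emph{$st$-numbering}~\cite{LEC}. This is a vertex order from $s$ to $t$ in which every other vertex has both an earlier and a later neighbor. We make $K$ a group, ordered by such a numbering. This gives the layering conditions.

\emph{Removing branching from plain components.} A pair $(a,b)$ of distinct vertices of $Q\cup S$ is a \emph{hop} if $G$ has a directed $a$--$b$ walk whose inner vertices are all terminals. Since $G[T\cup S]$ is strongly connected, the hops form a strongly connected digraph $J$ on $Q\cup S$. We process the components of $G[S\setminus W]$ one at a time and maintain the following invariant:
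\begin{quote}
$J$ is strongly connected, its arcs are hops, and it contains $Q$, $W$, and all unprocessed components. Each remaining vertex of a processed component has in-degree and out-degree one in $J$.
\end{quote}

Let $K$ be the next component, and let $\sigma$ and $\tau$ witness that it is plain. Fix a directed $\tau$--$\sigma$ path $\pi$ in $J$. We keep the arcs of $\pi$ and modify the rest of $J$ as follows.
\begin{itemize}
\item Replace each arc $(a,b)$ with $a\notin K$ and $b\in K$ by $(a,\tau)$.
\item Replace each arc $(a,b)$ with $a\in K$ and $b\notin K$ by $(\sigma,b)$.
\item Delete all arcs with both ends in $K$, and all vertices of $K$ outside $\pi$.
\end{itemize}
Then add the arc $(\sigma,\tau)$, and discard loops and duplicates.

The new arcs are hops. Indeed, consider a walk witnessing a hop $(a,b)$ with $a\notin K$ and $b\in K$. Its vertex just before $b$ is a terminal, because $K$ is a component of $G[S]$. This terminal is adjacent to $K$, so it reaches $\tau$ in $D$. Hence $(a,\tau)$ is a hop, unless $a=\tau$. The arcs $(\sigma,b)$ are symmetric. Also, $\sigma$ reaches $\tau$ in $D$, since $K$ is adjacent to some terminal.

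The new digraph is strongly connected. The vertices of $\pi$ lie on the closed walk formed by $\pi$ and $(\sigma,\tau)$. From any other remaining vertex, follow an old path toward $\tau$. Either this path meets $\pi$ before it enters $K$, or its first arc into $K$ has been redirected to $\tau$. So every vertex reaches $\pi$. Symmetrically, every vertex is reachable from $\pi$.

The remaining vertices of $K$ are incident only with arcs of $\pi$. No in-degree or out-degree outside $Q$ has increased. Thus the invariant is maintained.

\emph{The sketch.} At the end, the vertices of $J$ outside $Q\cup W$ are the inner vertices of internally disjoint directed paths or cycles with ends in $Q\cup W$. Replace each of these by one arc $e$, and let $\ell_e$ be its number of inner vertices. For all other arcs let $\ell_e=0$. Then $|W|+\sum_e\ell_e\le|S|\le k$. Keep only the arcs of one in-branching and one out-branching with a common root. This leaves a strongly connected digraph on $Q\cup W$ with at most $2|Q\cup W|$ arcs.

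Each arc $e=(a,b)$ corresponds to a directed $a$--$b$ walk in $G[T\cup S]$. Its inner vertices avoid $W$ and include at most $\ell_e$ nonterminals. If the walk is a single arc between two vertices of $W$, then they lie in the same rung, and we declare $e$ short.

Otherwise we declare $e$ long. If $a\in W$, then the second vertex of the walk is not in the rung of $a$, so it is a terminal. The first arc of the walk is thus attached to one of the two sides of that rung. Let $P_e^-$ be this side and $y_e$ the corner. If $a\in Q$, let $y_e=a$. Define $P_e^+$ and $z_e$ symmetrically. The part of the walk from $y_e$ to $z_e$ witnesses (R3), and (R1) and (R2) hold by construction.
\end{proof}

\subsection{Ordering the Candidates}\label{sec:order}

Let $R$ be a relation between two linearly ordered sets. Two pairs $(u,v)$ and $(u',v')$ \emph{cross} if $u<u'$ and $v>v'$. We call $R$ \emph{non-crossing} if no two of its pairs cross. We call $R$ \emph{monotone} if $(u,v)\in R$, $u'\le u$, and $v'\ge v$ imply $(u',v')\in R$.

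Since sides are directed paths of terminals, condition (R3) is a monotone relation between $y_e$ and $z_e$. The next lemma will make (R1) and (R2) non-crossing.

\begin{lemma}\label{lem:order}
Let $P$ and $P'$ be disjoint segments of the boundary of a closed disk, and let $H$ be a graph embedded in the disk. Suppose that $V(H)$ is partitioned into nonempty independent sets $X_0,\dots,X_{r+1}$ with $X_0\subseteq P$ and $X_{r+1}\subseteq P'$. Suppose also that every vertex of $X_i$ has a neighbor in a class of smaller index if $i\ge1$, and a neighbor in a class of larger index if $i\le r$.

Then we can compute in polynomial time a linear order on each class such that the edges between any two classes form a non-crossing relation. The classes $X_0$ and $X_{r+1}$ are ordered along $P$ and $P'$, respectively, each in one of the two directions.
\end{lemma}

\begin{proof}
Place the disk in the sphere. Outside the disk, draw a vertex $s$ joined to all of $X_0$, a vertex $t$ joined to all of $X_{r+1}$, and the edge $st$. For each vertex of $H$ fix a \emph{down edge} to a class of smaller index (to $s$ for $X_0$) and an \emph{up edge} to a class of larger index (to $t$ for $X_{r+1}$).

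The down edges of the classes of index less than $i$ form a tree $L_i$ containing $s$. The up edges of the classes of index greater than $i$ form a tree $U_i$ containing $t$. Contract $L_i$ into $s$. Let $<_i$ order $X_i$ by the clockwise order of its down edges around $s$, starting from $st$. Similarly, contract $U_i$ into $t$. Let $<'_i$ order $X_i$ by the counterclockwise order of its up edges around $t$, again starting from $st$.

Let $i\le j$, let $u\ne u'$ be in $X_i$, and let $v\ne v'$ be in $X_j$. Assume that either $i=j$, $u=v$, and $u'=v'$, or $i<j$ and both $uv$ and $u'v'$ are edges. The trees $L_i$ and $U_j$ are disjoint and avoid these vertices. After contracting both trees, we have three internally disjoint $s$--$t$ paths: the edge $st$, a path through $u$ and $v$, and a path through $u'$ and $v'$. In the sphere, the clockwise order of three such paths at $s$ equals their counterclockwise order at $t$. Therefore $u<_iu'$ if and only if $v<'_jv'$.

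The case $i=j$ shows that $<_i$ and $<'_i$ coincide. The case $i<j$ then shows that no two edges between $X_i$ and $X_j$ cross. Finally, $L_0=\{s\}$ and $U_{r+1}=\{t\}$, so the first and the last class are ordered along the boundary.
\end{proof}

\begin{lemma}\label{lem:2sat}
Consider a system of binary constraints on variables with finite linearly ordered domains. Suppose that each constraint is monotone or non-crossing, possibly after reversing the order of one or both of its variables. Then we can find a satisfying assignment, or decide that there is none, in polynomial time.
\end{lemma}

\begin{proof}
As long as a value occurs in no pair of some constraint on its variable, delete the value. This preserves the satisfying assignments and both types of constraints. If a domain becomes empty, there is no satisfying assignment.

Let $R$ be a constraint, with the orders reversed as necessary, and let $(u,v)\notin R$. We claim that one of the quadrants
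\[\{(u',v'):u'\le u,\ v'\ge v\}\qquad\text{and}\qquad\{(u',v'):u'\ge u,\ v'\le v\}\]
is disjoint from $R$. If $R$ is monotone, the second one is.

Let $R$ be non-crossing, and suppose that it has a pair $(u_1,v_1)$ in the first quadrant and a pair $(u_2,v_2)$ in the second. As these pairs do not cross, $u_1=u_2=u$ or $v_1=v_2=v$. By symmetry assume the former, so that $v_2<v<v_1$. The value $v$ occurs in some pair $(u',v)\in R$, and $u'\ne u$. This pair crosses $(u,v_2)$ if $u'<u$, and it crosses $(u,v_1)$ if $u'>u$. This contradiction proves the claim.

For each variable $x$ and each value $u$ introduce a Boolean variable $[x\ge u]$. Add the implications $[x\ge u']\Rightarrow[x\ge u]$ for $u'>u$, and make $[x\ge u]$ true for the least value $u$. The assignments satisfying these clauses correspond exactly to choices of values. Every condition $x\ge u$ or $x\le u$ is a literal or a constant. Thus a quadrant can be excluded by a clause with at most two literals. For every forbidden pair, exclude the quadrant given by the claim. The result is an equivalent instance of \textsc{2-Sat}.
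\end{proof}

\subsection{The Algorithm}\label{sec:algo}

We first show how to handle a single sketch.

\begin{lemma}\label{lem:search}
Given a sketch, in $2^{O(k\log k)}\cdot n^{O(1)}$ time we can either find a realization or correctly conclude that it has no layered realization.
\end{lemma}

\begin{proof}
If $W=\emptyset$, it suffices to check (R3). Otherwise we use color coding~\cite{AYZ}. By~\cite{NSS}, in $2^{O(k)}n^{O(1)}$ time we can construct a family of functions $V\to W$ such that every set of $|W|$ vertices is mapped bijectively by one of them. Composing these functions with all permutations of $W$ gives $2^{O(k\log k)}n^{O(1)}$ colorings $\chi$. For every layered realization, one of them satisfies $\chi(x_w)=w$ for all $w\in W$. We try each coloring in turn.

Consider a group $(w_1,\dots,w_r)$ with sides $(P,P')$ in a face $f$. Let $X_0$ and $X_{r+1}$ be the sets of corners of $P$ and $P'$. For $1\le i\le r$, let $X_i$ be the set of nonterminals of color $w_i$ inside $f$. Let $H$ be the graph on these sets formed by the edges inside $f$ that join different classes.

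Repeatedly delete from $H$ every vertex that violates the neighbor condition of Lemma~\ref{lem:order}. If a class becomes empty, discard the coloring. Otherwise order the classes by Lemma~\ref{lem:order}. We do this separately for each group. Note that a corner of $P$ or $P'$ is not deleted as long as it has a neighbor left in $H$. Hence, if a layered realization agrees with $\chi$, none of its vertices $x_w$ is ever deleted.

Let the variable $x_{w_i}$ range over what remains of $X_i$. Let $y_e$ and $z_e$ range over $P_e^-$ and $P_e^+$, ordered along these paths. The pairs allowed by a constraint (R1) or (R2) are among the edges between two classes of $H$. So the constraint is non-crossing, possibly after reversing the order of a side. The constraints (R3) are monotone and can be computed by a shortest path algorithm.

We solve this system by Lemma~\ref{lem:2sat}. Every satisfying assignment is a realization, and a layered realization that agrees with $\chi$ is a satisfying assignment.
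\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm performs the following steps and accepts as soon as one of them succeeds.
\begin{enumerate}
\item Reduce the instance as in Subsection~\ref{sec:few}, and stop if this decides it.
\item If $D$ has at least $4k$ sources or at least $4k$ sinks, branch on each vertex of the set from Lemma~\ref{lem:sources}. If all branches fail, reject.
\item Otherwise compute the set $Z$ of Lemma~\ref{lem:Z} and branch on each of its vertices.
\item Apply Lemma~\ref{lem:search} to every sketch. If no realization is found, reject.
\end{enumerate}
By Lemma~\ref{lem:sound} and the definition of branching, the algorithm accepts only yes-instances.

Conversely, let $S$ be a minimal solution of the reduced instance. If Step~2 applies, then $S$ contains one of the vertices branched on, and that branch accepts by induction on $k$. The same holds in Step~3 if $S$ meets $Z$. In the remaining case some sketch has a layered realization by Lemma~\ref{lem:complete}, so Step~4 accepts.

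The recursion has depth at most $k$, and each call creates $O(k^2(k+g))$ branches. Each call also examines $(k+g)^{O(k)}$ sketches, spending $2^{O(k\log k)}n^{O(1)}$ time on each. The total time is $(k+g)^{O(k)}\cdot n^{O(1)}$.
\end{proof}

The algorithm constructs a solution whenever it accepts. It also extends to weights.

\begin{corollary}\label{cor:weights}
Let the nonterminals have nonnegative weights and let $0<\varepsilon\le1$. If a solution with at most $k$ nonterminals exists, then one whose weight is within a factor $1+\varepsilon$ of the lightest such solution can be found in $((k+g)/\varepsilon)^{O(k)}\cdot n^{O(1)}$ time.
\end{corollary}

\begin{proof}
Guess the largest weight $\mu$ of a vertex in a lightest solution, and delete all heavier nonterminals. If $\mu=0$, apply Theorem~\ref{thm:main}. Otherwise round each weight up to a multiple of $\varepsilon\mu/k$. This changes the weight of a solution by at most $\varepsilon\mu$. After scaling, all weights are integers of size at most $\lceil k/\varepsilon\rceil$.

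We solve the rounded instance exactly. Let a sketch also record the weight of each $x_w$ and a bound on the weight of the path for each long arc. This multiplies the number of sketches by $(k/\varepsilon)^{O(k)}$. Restrict the domain of $x_w$ to vertices of the recorded weight. Let (R3) ask for a path that obeys both bounds. This condition is still monotone and can be tested by dynamic programming.

In the proof of Lemma~\ref{lem:complete} every vertex of $S$ is counted at most once, so the recorded weights sum to at most the weight of $S$. We return the lightest solution found over all guesses, branches, and sketches.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:concl}

With respect to the number of nonterminals, SCSS is fixed-parameter tractable on planar digraphs and on every surface. Unlike DST, it is W[1]-hard on digraphs of bounded degree. Our results leave open the classes that exclude a fixed minor. Already with one apex vertex, a component of the solution inside a regular face need not be plain.

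On planar digraphs, we do not know whether Corollary~\ref{cor:weights} can be made exact, or whether the dependence on $k$ can be improved to $2^{O(k)}$. It would also be interesting to settle the multiple-root problems of~\cite{Suchy} with respect to $k$ alone. There the terminals other than the roots need not reach anything, so the number of sinks cannot be bounded as in Lemma~\ref{lem:sources}.

\end{document}
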